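\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\LL}{\mathcal L_V^k}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\gap}{\operatorname{gap}}
\numberwithin{equation}{section}

\title[Projections and fibres: a short proof]{A short proof of absolute continuity of projections and dimension conservation for self-similar sets and measures}
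\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jin and Sahlsten proved that a self-similar measure in $\R^d$, $d\ge3$, with dense rotations and finite $t$-energy for some $t>k$ has all its $k$-dimensional projections absolutely continuous, with uniform stretched-exponential bounds. They deduced positive projection volume and dimension conservation for self-similar sets. We give a simpler proof of both theorems, with the same bounds. One linear recursion for polynomials on the sphere treats all contraction ratios at once, and one inequality for projected cylinders yields all the geometric conclusions. The separation hypothesis in the theorem on conditional measures turns out to be unnecessary. Varj\'u's weak gap theorem is needed only for the value $1/3$ of the exponent in the bounds; in particular, the theorem for sets has an elementary proof.
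\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $\Gr(d,k)$ be the set of $k$-dimensional subspaces of $\R^d$. For $V\in\Gr(d,k)$, write $\pi_V$ for the orthogonal projection onto $V$ and $\LL$ for Lebesgue measure on $V$. By the theorems of Marstrand and Mattila \cite[Chapter~9]{Mattila95}, a Borel set of dimension greater than $k$ has $\pi_V$-image of positive volume for almost every $V$. Likewise, almost every projection of a compactly supported measure of finite $k$-energy is absolutely continuous.

For self-similar sets and measures with dense rotations one hopes to replace ``almost every'' by ``every''. For the dimension of the projections this was done by Peres and Shmerkin \cite{PS09}, Hochman and Shmerkin \cite{HS12}, and Falconer and Jin \cite{FJ14}. For absolute continuity it is false in the plane, by an example of Rapaport \cite{Rapaport17}. Jin and Sahlsten \cite{JS26} recently showed that it is true when $d\ge3$, and determined the dimension of typical fibres. The purpose of this paper is to simplify their proof.

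\subsection{Main results}
Throughout, $d\ge3$ and $1\le k<d$ are integers, and $A$ is the attractor of an iterated function system (IFS)
\begin{equation}\label{eq:ifs}
 S_i(x)=r_iO_ix+a_i,\qquad 0<r_i<1,\quad O_i\in\SO(d),\quad 1\le i\le m.
\end{equation}
We always assume the \emph{dense rotation condition} (DRC): the $O_i$ generate a dense subgroup of $G=\SO(d)$. The \emph{strong separation condition} (SSC) means that the sets $S_iA$ are disjoint. The first result is \cite[Theorem~1.1]{JS26}.

\begin{theorem}\label{thm:sets}
Assume \textup{(DRC)} and $s=\dimH A>k$. Then $\inf_{V\in\Gr(d,k)}\LL(\pi_VA)>0$, and for each $V\in\Gr(d,k)$,
\[
 \dimH(A\cap\pi_V^{-1}\{y\})=s-k\quad\text{for $\LL$-almost every }y\in\pi_VA.
\]
In particular, the points $y$ whose fibre has dimension at least $s-k$ form a set of dimension $k$, so $\pi_V$ is dimension conserving on $A$.
\end{theorem}

Let $\mu=\sum_ip_i(S_i)_*\mu$ be a self-similar probability measure with all $p_i>0$. Put $\mu_V=(\pi_V)_*\mu$, and denote the conditional measures of $\mu$ on the fibres of $\pi_V$ by $\mu_{V,y}$. The $t$-energy of $\mu$ and the Gaussian kernel on $V$ are
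\[
 I_t(\mu)=\iint|x-z|^{-t}\dd\mu(x)\dd\mu(z),\qquad
 \Gamma_h^V(y)=(2\pi h^2)^{-k/2}e^{-|y|^2/(2h^2)}.
\]

\begin{theorem}\label{thm:energy}
Assume \textup{(DRC)} and $I_{t_0}(\mu)<\infty$ for some $k<t_0<d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $\mu_V$ has a density $f_V$. There are $C,c>0$ such that, for all $V\in\Gr(d,k)$, $j\ge1$ and $M\ge1$,
\begin{align}
 \|f_V-\mu_V*\Gamma^V_{2^{-j}}\|_1&\le Ce^{-cj^{1/3}},\label{eq:rate}\\
 \int_{\{f_V>M\}}f_V\dd\LL&\le Ce^{-c(\log M)^{1/3}}.\label{eq:tail}
\end{align}
\item Each $\mu_V$ is equivalent to $\LL|_{\pi_VA}$, and $\inf_V\LL(\pi_VA)>0$.
\item Fix any $V$. For $\mu_V$-almost every $y$, equivalently for $\LL$-almost every $y\in\pi_VA$, the measure $\mu_{V,y}$ is exact dimensional of dimension $\dimH\mu-k$, and
\[
 \dimH\mu=\dimH\mu_V+\dimH\mu_{V,y}.
\]
Under \textup{(SSC)} the fibre dimension is $h(p)/\chi(p)-k$, where $h(p)=-\sum_ip_i\log p_i$ and $\chi(p)=-\sum_ip_i\log r_i$.
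\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.2]{JS26}, except that all of part (iii) is proved there under (SSC), and the overlapping case is left open.

\subsection{Previous work and proof strategy}

\emph{Dimension conservation and fibres.}
The notion of dimension conservation is Furstenberg's \cite{Furstenberg08}. For a family of planar homogeneous measures, Rapaport \cite{Rapaport20} derived it from integrability of the projected densities, and proved equivalence with Lebesgue measure by a density point argument. Both arguments are adapted in \cite{JS26}. Section~\ref{sec:equivalence} uses the same density point argument, and Section~\ref{sec:conditional} keeps the idea of combining density tails with the Borel--Cantelli lemma.

\medskip\noindent
\emph{Absolute continuity and random walks.}
Averages over the rotation walk were used to prove smoothness of self-similar measures by Lindenstrauss and Varj\'u \cite{LV16}, and of their projections by Algom, Rodriguez Hertz and Wang \cite{ARW26a}, under spectral gap hypotheses. The key insight of \cite{JS26}, found independently in \cite{ARW26b}, is that the $L^1$ norm of a smoothing difference loses nothing under self-similarity, so that weak mixing rates suffice. A planar version under Diophantine conditions is in \cite{JS26b}. We take this insight from \cite{JS26}, together with the choice of scales in Section~\ref{sec:smoothing} and the use of Varj\'u's work \cite{Varju13}.

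\medskip\noindent
\emph{Proof strategy.}
The simplification comes from three changes.

First, we average $|\widehat\mu|^2$ over a sphere instead of averaging a Lipschitz function over the Grassmannian. Up to a negligible error this function is a polynomial, so we can work in a finite-dimensional space. There the average over stopping words obeys a linear recursion, which contracts as soon as a single block of words with a common ratio contracts. To get such a block we permute finitely many words. That reordering words produces commutators is observed in \cite[Lemma~5.1]{JS26}. But we need neither the theorem of Breuillard and Gelander \cite{BG03} on dense subgroups, nor a separate equicontractive case, nor conditioning on symbol counts and large deviations.

Second, we estimate the conditional measures on dyadic cubes instead of symbolic cylinders. The bound we use, Lemma~\ref{lem:cylinder}, survives averaging, so overlaps do no harm.

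Third, for Theorem~\ref{thm:sets} we enlarge the IFS instead of passing to a subsystem. The rotations then stay dense and the attractor stays the same. This removes both Farkas's approximation theorem \cite{Farkas16} and the transfer from subsystems back to $A$.

Apart from textbook facts, two results are quoted. Varj\'u's theorem, which is also the input in \cite{JS26}, gives the exponent $1/3$; Section~\ref{sec:elementary} shows that everything else can be proved without it. The exact dimensionality theorem of Feng and Hu \cite{FH09} is needed only for the new, overlapping case of Theorem~\ref{thm:energy}(iii).

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:mix} contains the mixing estimate. Sections~\ref{sec:smoothing}--\ref{sec:equivalence} prove Theorem~\ref{thm:energy}, and Section~\ref{sec:sets} proves Theorem~\ref{thm:sets}. Section~\ref{sec:elementary}, on which these proofs do not depend, gives the elementary substitute for Varj\'u's theorem.

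\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and stopping words}
Constants $C,c>0$ may change from line to line. They may depend on the IFS, the weights, $k$ and $t_0$, but not on $V$ or on any scale. Put $r_*=\min_ir_i$ and fix $D\ge1$ with $A\subset B(0,D)$. For a word $w=i_1\cdots i_n$ write
\[
 S_w=S_{i_1}\circ\dots\circ S_{i_n}=r_wO_w(\cdot)+a_w,\qquad p_w=p_{i_1}\cdots p_{i_n};
\]
the empty word gives the identity map. For $0<\delta\le1$, let $\W_\delta$ consist of the words $w$ such that $r_w\le\delta$ and no proper prefix of $w$ has this property. Every infinite word has exactly one prefix in $\W_\delta$. Hence
\begin{equation}\label{eq:stop}
 \mu=\sum_{w\in\W_\delta}p_w(S_w)_*\mu,\qquad A=\bigcup_{w\in\W_\delta}S_wA,\qquad
 r_*\delta<r_w\le\delta\quad(w\in\W_\delta).
\end{equation}
When $V$ is fixed, we write $\nu_w=(\pi_V\circ S_w)_*\mu$. Since $\pi_VO_w=O_w\pi_{O_w^{-1}V}$, this is the image of $\mu_{O_w^{-1}V}$ under a similarity of ratio $r_w$.

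Let $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\dd\mu(x)$ and $\Phi=|\widehat\mu|^2$, and let $\overline\Phi(\rho)$ be the mean of $\Phi$ over the sphere of radius $\rho$ about the origin. In polar coordinates, the Fourier formula for energy \cite[Lemma~12.12]{Mattila95} reads
\begin{equation}\label{eq:energy}
 \int_0^\infty\overline\Phi(\rho)\rho^{t-1}\dd\rho=c_{d,t}I_t(\mu),\qquad 0<t<d.
\end{equation}

\subsection{Disintegration and local dimensions}
The conditional measures form a Borel family of probability measures. For $\mu_V$-almost every $y$ the measure $\mu_{V,y}$ is carried by $A\cap\pi_V^{-1}\{y\}$, and
\begin{equation}\label{eq:disint}
 \mu(E\cap\pi_V^{-1}F)=\int_F\mu_{V,y}(E)\dd\mu_V(y)
\end{equation}
for Borel sets $E\subset\R^d$ and $F\subset V$. We write $\underline d(\nu,x)$ and $\overline d(\nu,x)$ for the lower and upper limits of $\log\nu(B(x,r))/\log r$ as $r\to0$. A measure $\nu$ is \emph{exact dimensional} if both are almost everywhere equal to one constant, which is then $\dimH\nu$.

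\section{Mixing on the sphere}\label{sec:mix}

The group $G$ acts unitarily on $L^2(\Sph)$, with normalized surface measure, by $gf=f\circ g^{-1}$. Let $\EE_\ell$ be the space of restrictions to $\Sph$ of polynomials of degree at most $\ell$ whose mean over $\Sph$ is zero. It is the orthogonal sum of the spaces $\HH_1,\dots,\HH_\ell$ of spherical harmonics. Each $\HH_j$ is irreducible, with highest weight $j$ times that of $\HH_1$. If $(e_i)$ is an orthonormal basis of $\EE_\ell$, then $\sum_i|e_i|^2$ is rotation invariant, hence equal to $\dim\EE_\ell\le(\ell+1)^d$. By Cauchy--Schwarz,
\begin{equation}\label{eq:sup}
 \|f\|_\infty\le(\ell+1)^{d/2}\|f\|_2\qquad(f\in\EE_\ell).
\end{equation}

\subsection{A contracting block of words}
Let $\tau_v$ be the irreducible unitary representation of $G$ with highest weight $v$. For a probability measure $\eta$ on $G$, set
\[
 \gap_r(\eta)=1-\max_{0<|v|\le r}\Bigl\|\int\tau_v(g)\dd\eta(g)\Bigr\|.
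\]
Since $G$ is compact, connected and semisimple, \cite[Theorem~6]{Varju13} gives the following.

\begin{theorem}[Varj\'u]\label{thm:varju}
There are $c,r_0>0$, depending only on $d$, such that $\gap_r(\eta)\ge c\gap_{r_0}(\eta)/\log^2r$ for every probability measure $\eta$ on $G$ and every $r\ge3$.
\end{theorem}

\begin{lemma}\label{lem:block}
There is a finite set $\U$ of words, all with the same length $N\ge1$, the same ratio and the same weight, such that the operator $P=|\U|^{-1}\sum_{u\in\U}O_u$ satisfies
\[
 \|Pf\|_2\le\bigl(1-c/\log^2\ell\bigr)\|f\|_2\qquad(f\in\EE_\ell,\ \ell\ge2).
\]
\end{lemma}

\begin{proof}
Write $[g,g']=g^{-1}g'^{-1}gg'$. A closed subsemigroup of a compact group is a group, so the rotations $O_w$ are dense in $G$. As $G=[G,G]$, the commutators $[O_w,O_{w'}]$ generate a dense subgroup. They therefore have no common nonzero fixed vector in $\tau=\bigoplus_{0<|v|\le r_0}\tau_v$. This representation is finite-dimensional, so the same is true of the commutators of finitely many nonempty words $w_1,\dots,w_q$.

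Let $\U$ be the set of concatenations of $w_1,\dots,w_q$ in all possible orders. These share their length, ratio and weight. For $i\ne j$, the set $\U$ contains words $u=zw_iw_j$ and $u'=zw_jw_i$, and
\begin{equation}\label{eq:swap}
 O_{u'}^{-1}O_u=[O_{w_i},O_{w_j}].
\end{equation}
If the average of the vectors $\tau(O_u)x$, $u\in\U$, has norm $\|x\|$, then these vectors coincide by strict convexity, and \eqref{eq:swap} forces $x=0$. Thus $\eta=|\U|^{-1}\sum_{u\in\U}\delta_{O_u}$ has $\gap_{r_0}(\eta)>0$. Apply Theorem~\ref{thm:varju} with $r=C\ell$.
\end{proof}

\subsection{Pointwise mixing}

\begin{proposition}\label{prop:mix}
Let $0<\delta\le1$ and $L\ge2$, and write $\lambda_w=r_w/\delta$. For every $\xi\in\R^d$ with $|\xi|\le L$,
\[
 \sum_{w\in\W_\delta}p_w\Phi(\lambda_wO_w^{-1}\xi)
 \le\sum_{w\in\W_\delta}p_w\overline\Phi(\lambda_w|\xi|)+2e^{-L}+CL^d\delta^{c/\log^2L}.
\]
\end{proposition}

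\begin{proof}
We may assume $\xi\ne0$. Let $\ell=\lceil100DL\rceil$. Expanding the exponential in $\Phi(\zeta)=\iint e^{-2\pi i\zeta\cdot(x-z)}\dd\mu(x)\dd\mu(z)$ gives a real polynomial $\Psi$ of degree less than $\ell$ with
\begin{equation}\label{eq:taylor}
 |\Phi(\zeta)-\Psi(\zeta)|\le(4\pi DL)^\ell/\ell!\le e^{-L}\qquad(|\zeta|\le L).
\end{equation}
For $0<\lambda\le1$, let $F_\lambda\in\EE_\ell$ be the function $\theta\mapsto\Psi(\lambda|\xi|\theta)$ minus its mean. Then $\|F_\lambda\|_2\le2$. Keeping these functions fixed, define for all $0<\delta\le1$
\[
 Z_\delta=\sum_{w\in\W_\delta}p_w\,O_wF_{r_w/\delta}\in\EE_\ell,\qquad\text{so that}\quad\|Z_\delta\|_2\le2.
\]

If $\delta\le r_*^N$, then $\W_\delta$ consists of the words $uw$ with $|u|=N$ and $w\in\W_{\delta/r_u}$. Hence
\begin{equation}\label{eq:recursion}
 Z_\delta=\sum_{|u|=N}p_u\,O_uZ_{\delta/r_u}.
\end{equation}
The words of $\U$ have a common ratio $\bar r$ and a common weight. Their terms therefore add up to $\bar p\,PZ_{\delta/\bar r}$, where $\bar p=\sum_{u\in\U}p_u$. Apply Lemma~\ref{lem:block} to this part and the triangle inequality to the rest:
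\[
 \|Z_\delta\|_2\le\bigl(1-c\bar p/\log^2\ell\bigr)\max_{|u|=N}\|Z_{\delta/r_u}\|_2.
\]
Since $r_u\ge r_*^N$, induction gives $\|Z_\delta\|_2\le2(1-c\bar p/\log^2\ell)^n$ whenever $\delta\le r_*^{Nn}$. Taking the largest such $n$ and using \eqref{eq:sup}, we get $\|Z_\delta\|_\infty\le CL^d\delta^{c/\log^2L}$. Evaluate $Z_\delta$ at $\xi/|\xi|$, and use \eqref{eq:taylor} to replace $\Psi$ by $\Phi$, both in the values and in the means.
\end{proof}

\section{Absolute continuity}\label{sec:smoothing}

From here to the end of Section~\ref{sec:equivalence} we assume the hypotheses of Theorem~\ref{thm:energy}.

\subsection{Smoothing differences}
Let $K_h=\Gamma_h^V-\Gamma_{2h}^V$. Its Fourier transform on $V$ is $b(h|\xi|)$, where $b(\rho)=e^{-2\pi^2\rho^2}-e^{-8\pi^2\rho^2}$.

\begin{proposition}\label{prop:increment}
For all $V$ and $0<h\le1$, we have $\|\mu_V*K_h\|_1\le Ce^{-c(\log(1/h))^{1/3}}$.
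\end{proposition}

\begin{proof}
Let $R\ge2$ be such that $\delta=Rh\le1$. For $w\in\W_\delta$, the measure $\nu_w$ is carried by a ball of radius $D\delta$, and $|\widehat{\nu_w}(\xi)|^2=\Phi(r_wO_w^{-1}\xi)$ for $\xi\in V$. Outside the concentric ball of radius $(D+1)\delta$, the integral of $|\nu_w*K_h|$ is at most $\int_{|y|\ge\delta}|K_h|\le C/R$. Inside that ball we use Cauchy--Schwarz and Plancherel:
\[
 \|\nu_w*K_h\|_1^2\le C\delta^k\int_V\Phi(r_wO_w^{-1}\xi)\,b(h|\xi|)^2\dd\xi+CR^{-2}.
\]
Replace $\xi$ by $\xi/\delta$ and average over $w$. By \eqref{eq:stop} and convexity,
\begin{equation}\label{eq:average}
 \|\mu_V*K_h\|_1^2\le C\int_V\sum_{w\in\W_\delta}p_w\Phi(\lambda_wO_w^{-1}\xi)\,b(|\xi|/R)^2\dd\xi+CR^{-2}.
\end{equation}

Since $\Phi\le1$ and $b$ has Gaussian decay, the region $|\xi|>R^2$ contributes at most $CR^{-2}$. On the remaining region apply Proposition~\ref{prop:mix} with $L=R^2$. As $\int_Vb(|\xi|/R)^2\dd\xi=CR^k$, its error terms contribute at most $CR^{-2}+CR^{3d}\delta^{c/\log^2R}$.

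For the main term put $t=\min\{t_0,k+1\}$. Then $I_t(\mu)<\infty$ and $b(\rho)^2\le C\rho^{t-k}$. For $r_*<\lambda\le1$, polar coordinates in $V$ and \eqref{eq:energy} give
\[
 \int_V\overline\Phi(\lambda|\xi|)\,b(|\xi|/R)^2\dd\xi
 \le CR^{k-t}\int_0^\infty\overline\Phi(\lambda\rho)\rho^{t-1}\dd\rho\le CR^{k-t}.
\]
Altogether,
\begin{equation}\label{eq:master}
 \|\mu_V*K_h\|_1^2\le CR^{k-t}+CR^{3d}\delta^{c/\log^2R}.
\end{equation}

Write $T=\log(1/h)$ and choose $\log R=\kappa T^{1/3}$ with $\kappa>0$ fixed. For large $T$ we have $R\ge2$ and $\delta\le e^{-T/2}$. The last term of \eqref{eq:master} is then at most $C\exp\bigl((3d\kappa-c/(2\kappa^2))T^{1/3}\bigr)$, and the exponent is negative if $\kappa$ is small. This proves the claim for large $T$. For bounded $T$ use $\|K_h\|_1\le2$.
\end{proof}

\subsection{Densities and their uniform tails}

\begin{proof}[Proof of Theorem~\ref{thm:energy}\textup{(i)}]
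Let $g_j=\mu_V*\Gamma^V_{2^{-j}}$. Then $g_j-g_{j-1}=\mu_V*K_{2^{-j}}$, and these differences are summable in $L^1$ by Proposition~\ref{prop:increment}. So $g_j$ converges in $L^1$ to some $f_V$, which is a density of $\mu_V$ because $g_j\LL\to\mu_V$ weakly. Summing the tail of the series gives \eqref{eq:rate}:
\[
 \|f_V-g_j\|_1\le\varepsilon_j:=C_0e^{-c_0j^{1/3}}\qquad(j\ge0),
\]
with $C_0,c_0>0$ independent of $V$. Since $g_j\le2^{kj}$, every Borel set $F\subset V$ satisfies
\begin{equation}\label{eq:ui}
 \mu_V(F)\le2^{kj}\LL(F)+\varepsilon_j.
\end{equation}
For $M\ge2$, take $F=\{f_V>M\}$ and the largest $j$ with $2^{kj}\le M/2$. Then $2^{kj}\LL(F)\le\mu_V(F)/2$, so $\mu_V(F)\le2\varepsilon_j$. This gives \eqref{eq:tail}, which is trivial for $M<2$.
\end{proof}

The rest of the proof uses only the following rescaled form of \eqref{eq:ui}.

\begin{lemma}\label{lem:cylinder}
For every $V$, every word $w$, every $j\ge0$ and every Borel set $F\subset V$,
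\[
 \nu_w(F)\le2^{kj}r_w^{-k}\LL(F)+\varepsilon_j.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:ui} in the plane $O_w^{-1}V$, and recall that $\nu_w$ is the image of $\mu_{O_w^{-1}V}$ under a similarity of ratio $r_w$.
\end{proof}

\section{Dimension conservation for measures}\label{sec:conditional}

\begin{proposition}\label{prop:local}
Fix $V$. For $\mu_V$-almost every $y$ and $\mu_{V,y}$-almost every $x$,
\[
 \underline d(\mu_{V,y},x)=\underline d(\mu,x)-k,\qquad
 \overline d(\mu_{V,y},x)=\overline d(\mu,x)-k.
\]
\end{proposition}

\begin{proof}
For a Borel set $E\subset\R^d$, the function $f_E(y)=f_V(y)\mu_{V,y}(E)$ is a density of $(\pi_V)_*(\mu|_E)$, by \eqref{eq:disint}. Let $Q\subset\R^d$ be a half-open dyadic cube of side $\delta=2^{-n}$ with $\mu(Q)>0$. Let $3Q$ and $Q^*$ be the concentric cubes of sides $3\delta$ and $(4D+4)\delta$. Put
\[
 m_Q=\delta^{-k}\mu(Q^*),\qquad j=\lceil\sqrt n\,\rceil,\qquad M_n=2^{kj+1}r_*^{-k}.
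\]

If $w\in\W_\delta$ and $S_wA$ meets $3Q$, then $S_wA\subset Q^*$. By \eqref{eq:stop}, such words have total weight at most $\mu(Q^*)$. Summing Lemma~\ref{lem:cylinder} over them gives
\[
 \int_Ff_{3Q}\dd\LL=\mu(3Q\cap\pi_V^{-1}F)\le\tfrac12M_nm_Q\LL(F)+\varepsilon_j\mu(Q^*).
\]
For $F=F_Q^+:=\{f_{3Q}>M_nm_Q\}$, the first term on the right is at most half of the left side. Hence
\[
 \mu(Q\cap\pi_V^{-1}F_Q^+)\le2\varepsilon_j\mu(Q^*).
\]
For $F_Q^-:=\{y\in\pi_VQ:f_Q(y)<m_Q/M_n\}$ we have directly
\[
 \mu(Q\cap\pi_V^{-1}F_Q^-)\le\LL(\pi_VQ)\,m_Q/M_n\le C\mu(Q^*)/M_n.
\]

At each level $n$ the cubes $Q^*$ have bounded overlap, so $\sum_Q\mu(Q^*)\le C$. Moreover, $\sum_n(\varepsilon_{\lceil\sqrt n\rceil}+M_n^{-1})<\infty$. By the Borel--Cantelli lemma there is a Borel set of full $\mu$-measure whose points $x$ have the following property. With $y=\pi_Vx$ we have $0<f_V(y)<\infty$, and for all large $n$ the level-$n$ cube $Q$ containing $x$ satisfies
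\[
 M_n^{-1}2^{kn}\mu(Q^*)\le f_V(y)\mu_{V,y}(Q)\le f_V(y)\mu_{V,y}(3Q)\le M_n2^{kn}\mu(Q^*).
\]
Now $\log M_n=o(n)$ and $B(x,2^{-n})\subset3Q\subset Q^*\subset B(x,C2^{-n})$. Therefore
\begin{align*}
 \mu_{V,y}(B(x,2^{-n}))&\le2^{kn+o(n)}\mu(B(x,C2^{-n})),\\
 \mu_{V,y}(B(x,C2^{-n}))&\ge2^{kn-o(n)}\mu(B(x,2^{-n})),
\end{align*}
which gives both identities at $x$. By \eqref{eq:disint}, a set of full $\mu$-measure has full $\mu_{V,y}$-measure for $\mu_V$-almost every $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}\textup{(iii)}]
Under (SSC), it is classical that $\mu$ is exact dimensional of dimension $h(p)/\chi(p)$; see \cite[Section~17.3]{Falconer14}. In general, every self-similar measure is exact dimensional \cite[Theorem~2.8]{FH09}. By Proposition~\ref{prop:local}, $\mu_{V,y}$ is then exact dimensional of dimension $\dimH\mu-k$ for $\mu_V$-almost every $y$. Also $\dimH\mu_V=k$, since $\mu_V\ll\LL$. The statement for Lebesgue-almost every $y\in\pi_VA$ follows from part (ii), which we prove next.
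\end{proof}

\section{Equivalence and positive projection volumes}\label{sec:equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:energy}\textup{(ii)}]
Fix $j$ with $\varepsilon_j\le1/2$. By Lemma~\ref{lem:cylinder}, every Borel set that carries $\nu_w$ has volume at least $2^{-kj-1}r_w^k$. For the empty word this gives $\LL(\pi_VA)\ge2^{-kj-1}$ for all $V$.

We already know that $\mu_V\ll\LL|_{\pi_VA}$. Conversely, let $E\subset\pi_VA$ be a Borel set with $\mu_V(E)=0$. Given $y\in E$ and $0<\delta<1$, choose $w\in\W_\delta$ with $y\in\pi_VS_wA$. Since $p_w\nu_w\le\mu_V$, the measure $\nu_w$ is carried by $B(y,2D\delta)\setminus E$, where the ball is taken in $V$. Hence
\[
 \LL\bigl(B(y,2D\delta)\setminus E\bigr)\ge2^{-kj-1}(r_*\delta)^k.
\]
So no point of $E$ is a Lebesgue density point of $E$, and $\LL(E)=0$.
\end{proof}

\section{Self-similar sets}\label{sec:sets}

Choosing many separated cylinders is a standard device; see \cite{PS09,Farkas16}. Here we add them to the IFS and keep the original maps.

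\begin{lemma}\label{lem:frostman}
Let $0<t<\dimH A$. One can add finitely many maps $S_w$ to the IFS \eqref{eq:ifs} so that the self-similar measure $\mu$ of the enlarged IFS, with equal weights, satisfies $\mu(B(x,r))\le Cr^t$ for all $x$ and $r>0$. The enlarged IFS has attractor $A$ and satisfies \textup{(DRC)}.
\end{lemma}

\begin{proof}
The last sentence holds whichever maps $S_w$ are added. Fix $t<t'<\dimH A$. The upper box dimension of $A$ exceeds $t'$. So for some arbitrarily small $\delta$, the set $A$ contains $n\ge\delta^{-t'}$ points at mutual distances at least $(4D+2)\delta$. Take such a $\delta<1$ small enough that
\begin{equation}\label{eq:many}
 mr_*^{-t}+(r_*\delta)^{-t}\le n.
\end{equation}
For each of the $n$ points choose $w\in\W_\delta$ such that $S_wA$ contains it, and add $S_w$ to the IFS. These $n$ cylinders are at mutual distances at least $2\delta$.

Let $\omega(r)=\sup_x\mu(B(x,r))$. A ball of radius $r<\delta$ meets at most one of the added cylinders, so self-similarity gives
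\[
 \omega(r)\le\frac{m\,\omega(r/r_*)+\omega(r/(r_*\delta))}{m+n}\qquad(r<\delta).
\]
The bound $\omega(r)\le(r/\delta)^t$ is trivial for $r\ge\delta$. By the last display and \eqref{eq:many}, if it holds for $r\ge r_*^i\delta$, then it holds for $r\ge r_*^{i+1}\delta$. Hence it holds for all $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $k<t<s$ and take $\mu$ from Lemma~\ref{lem:frostman}. Then $I_{t_0}(\mu)<\infty$ for $k<t_0<t$, so Theorem~\ref{thm:energy}(ii), applied to the enlarged IFS, gives the volume bound.

Fix $V$. We have $\underline d(\mu,x)\ge t$ for every $x$. By Proposition~\ref{prop:local}, for $\mu_V$-almost every $y$ the fibre $A\cap\pi_V^{-1}\{y\}$ carries a probability measure of lower local dimension at least $t-k$ almost everywhere. By the mass distribution principle, such a fibre has Hausdorff dimension at least $t-k$. By Theorem~\ref{thm:energy}(ii), this holds for $\LL$-almost every $y\in\pi_VA$. Letting $t$ increase to $s$ along a sequence gives the lower bound $s-k$.

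The upper bound holds for every compact set. It is trivial if $s=d$. Otherwise, for $s<\sigma\le d$ the set $A$ has zero $\sigma$-dimensional Hausdorff measure, so almost every fibre has zero $(\sigma-k)$-dimensional Hausdorff measure \cite[Theorem~7.7]{Mattila95}. Let $\sigma$ decrease to $s$ along a sequence.

Finally, a subset of $V$ of positive volume has dimension $k$, which gives the last assertion.
\end{proof}

\section{An elementary weak gap estimate}\label{sec:elementary}

Theorem~\ref{thm:varju} was used only in Lemma~\ref{lem:block}. We now prove a weaker form of that lemma directly. The method is the commutator argument of Solovay and Kitaev (see \cite{DN06,Kuperberg23}), which Dolgopyat \cite[Appendix~A]{Dolgopyat02} found independently and applied to spectral estimates. We need only one short word of each prescribed size, rather than an approximation of every rotation.

\begin{lemma}\label{lem:elementary}
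There is $\beta=\beta(d)$ such that Lemma~\ref{lem:block} holds with $\log^\beta\ell$ in place of $\log^2\ell$.
\end{lemma}

\begin{proof}
For $X\in\mathfrak{so}(d)$, write $|X|$ for the operator norm and $X^g=gXg^{-1}$. If $|X|\le1$, call $|X|$ the \emph{size} of $e^X$. On functions, $X$ acts by $Xf(\theta)=-\nabla f(\theta)\cdot X\theta$, where $\nabla$ is the spherical gradient. For a unit vector $f\in\HH_j$ we have $\|\nabla f\|_2^2=j(j+d-2)$, so $\|Xf\|_2\le\sqrt d\,j|X|$. Moreover,
\begin{equation}\label{eq:conjugates}
 \max_{g}|[X,X^g]|\ge c|X|^2,\qquad \max_{g}\|X^gf\|_2\ge cj|X|,
\end{equation}
with $g$ ranging over $G$ and $c=c(d)$. The first bound follows by compactness: if $X\ne0$ commuted with all its conjugates, they would span a nonzero abelian ideal of $\mathfrak{so}(d)$. For the second, $G$ is transitive on orthonormal pairs, so the Haar average of $\|X^gf\|_2^2$ is $\|X\|_{\mathrm{HS}}^2\|\nabla f\|_2^2/(d(d-1))$.

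Since $|X^g-X^{g'}|\le2|X||g-g'|$, both bounds persist, with $c$ halved, when $g$ ranges over any sufficiently fine net in $G$. Let $\Sigma$ be such a net, finite and symmetric, in the dense subgroup generated by the commutators $[O_w,O_{w'}]$. Fix a small $x_0=x_0(d)$. For $x\le x_0$, let $\Lambda(x)$ be the least length of a product of elements of $\Sigma$ with size in $[x/2,x]$. Taking the net fine enough, we have $\Lambda(x)=1$ for $3x_0^2\le x\le x_0$.

Suppose $e^X$ has size in $[x/2,x]$, where $x\le x_0$. For a suitable $g\in\Sigma$, the element
\[
 [e^X,ge^Xg^{-1}]=\exp\bigl([X,X^g]+O(x^3)\bigr)
\]
has size between $c'x^2$ and $3x^2$, with $c'=c'(d)>0$. A power of it, with exponent at most $3/c'$, has size in $[3x^2/2,3x^2]$. Thus $\Lambda(3x^2)\le C_d\Lambda(x)$. The map $x\mapsto3x^2$ doubles $\log(1/(3x))$, so $\Lambda(x)\le C\log^{\alpha}(1/x)$ with $\alpha=\log_2C_d$.

Choose words $w_1,\dots,w_q$ such that each element of $\Sigma$ is a product of commutators $[O_{w_i},O_{w_{i'}}]$. Define $\U$ and $P$ from them as before. For a unit vector $f\in\HH_j$ put
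\[
 \gamma=1-\|Pf\|_2^2=\frac1{2|\U|^2}\sum_{u,u'\in\U}\|O_uf-O_{u'}f\|_2^2.
\]
By \eqref{eq:swap}, $\|gf-f\|_2\le C\sqrt\gamma$ for all $g\in\Sigma$. Let $x=x_0/(\sqrt d\,j)$, and take a product $e^X$ of length $\Lambda(x)$ with size in $[x/2,x]$. Choose $g\in\Sigma$ as in the second bound of \eqref{eq:conjugates}. On $\HH_j$ the operator $X^g$ is skew-adjoint and has norm at most $1$. Since $|e^{i\rho}-1|\ge|\rho|/2$ for $|\rho|\le1$,
\[
 c\le\tfrac12\|X^gf\|_2\le\|ge^Xg^{-1}f-f\|_2\le C(\Lambda(x)+2)\sqrt\gamma.
\]
Hence $\gamma\ge c/\log^{2\alpha}(2j)$. As $P$ preserves each $\HH_j$, the lemma holds with $\beta=2\alpha$.
\end{proof}

With Lemma~\ref{lem:elementary}, Proposition~\ref{prop:mix} and \eqref{eq:master} hold with $\log^\beta$ in place of $\log^2$. The choice $\log R=\kappa T^{1/(\beta+1)}$ then gives $\varepsilon_j=C_0\exp(-c_0j^{1/(\beta+1)})$. Sections~\ref{sec:conditional}--\ref{sec:sets} need only $\sum_n\varepsilon_{\lceil\sqrt n\rceil}<\infty$. So Theorem~\ref{thm:sets}, and Theorem~\ref{thm:energy} with $1/(\beta+1)$ in place of $1/3$, are proved without Theorem~\ref{thm:varju}.

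\section{Prospects and open questions}

The exponent $1/3$ is determined entirely by Lemma~\ref{lem:block}. If that lemma held with a gap independent of $\ell$, we could take $R$ to be a small power of $1/h$. The bounds \eqref{eq:rate} and \eqref{eq:tail} would then become power bounds, and the densities would be uniformly bounded in some $L^q$ with $q>1$. We do not know whether this conclusion follows from (DRC) and finite energy alone. In the plane all commutators of rotations are trivial, and our argument says nothing about the planar analogue of Theorem~\ref{thm:sets}, which is asked for in \cite{JS26} and proved under Diophantine and dimension hypotheses in \cite{JS26b}.

\end{document}
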